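\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\bar{\mathfrak{p}}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Col}{\mathrm{Col}}
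\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\slope}{\mathbf{s}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\title[A quadratic residue obstruction to rank growth]{Mazur's growth number conjecture for non-ordinary modular forms and a quadratic residue obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be the abelian variety of a weight two newform which is non-ordinary, with $a_p\neq0$, at an unramified degree one prime above $p$. Let $\cK$ be an imaginary quadratic field in which $p$ splits. The $\bZ_p$-extensions of $\cK$ are classified by a slope in $\mathbb{P}^1(\bQ_p)$. We prove that the Mordell--Weil rank of $A$ is bounded in such an extension whenever minus the unit part of the slope is a quadratic non-residue. This establishes Mazur's growth number conjecture on an explicit half of the $\bZ_p$-extensions, with no assumption on the rank of $A(\cK)$, on Tate--Shafarevich groups or on $p$-adic heights. If the newform and its twist by $\cK$ both have analytic rank at most one, we also treat every unit slope other than the anticyclotomic one.
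\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p\geq 3$. This paper proves cases of Mazur's growth number conjecture for modular abelian varieties of arbitrary rank, at primes of good non-ordinary reduction.

\vspace{.5em}

Let $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ be a newform with $p\nmid N$, and let $F$ be its Hecke field. Let $A/\bQ$ be an abelian variety attached to $f$, chosen in its isogeny class so that the integers of $F$ act on it. We fix a prime $\lambda\mid p$ of $F$ and assume throughout that
\begin{equation}\tag{no}\label{eq:no}
F_\lambda=\bQ_p,\qquad a_p\in\lambda,\qquad a_p\neq 0.
\end{equation}
Put $T=T_\lambda A$ and $V=T\otimes\bQ_p$.

Let $\cK$ be an imaginary quadratic field with $(p)=\fp\fpb$ split. Let $L=\bigcup L_n$ be a $\bZ_p$-extension of $\cK$, cut out by a surjection $\psi:G_\cK\to\bZ_p$. Denote by $\psi_\cyc,\psi_\ur:G_{\bQ_p}\to\bZ_p$ two fixed surjections cutting out the cyclotomic and the unramified $\bZ_p$-extension of $\bQ_p$. For $w\in\{\fp,\fpb\}$ we have $\cK_w=\bQ_p$, so the restriction of $\psi$ to the decomposition group at $w$ is
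\[
\psi_w=s_w\psi_\cyc+t_w\psi_\ur,\qquad s_w,t_w\in\bZ_p.
\]

\begin{defn}
The \emph{slope} of $L$ is $\slope(L)=s_\fp/s_\fpb\in\mathbb{P}^1(\bQ_p)$.
\end{defn}

By class field theory, every element of $\mathbb{P}^1(\bQ_p)$ is the slope of exactly one $\bZ_p$-extension. The cyclotomic extension has slope $1$ and the anticyclotomic extension has slope $-1$. The slopes $0$ and $\infty$ belong to the two extensions ramified at a single prime.

The following is the non-anticyclotomic part of the growth number conjecture. It was made by Mazur for ordinary elliptic curves \cite[\S18]{Mazur}; see \cite{LS,GHKL} for supersingular primes. We state it for $A$.

\begin{conj}\label{conj}
If $\slope(L)\neq-1$, then $\rank A(L_n)$ is bounded as $n\to\infty$.
\end{conj}

For slope $1$ this is the theorem of Kato and Rohrlich \cite{Kato,Rohrlich}. For ordinary elliptic curves, Kleine--Matar--Sujatha \cite{KMS} bound the number of extensions with unbounded rank by an Iwasawa $\lambda$-invariant. Under further hypotheses, the conjecture is proved in ranks zero and one in \cite{KMS,GHKL,KL,Lim}. In higher rank, a bound on the number of exceptional extensions does not tell which ones they might be. We know of no earlier result that treats a prescribed slope outside $\{0,\pm1,\infty\}$ for a non-CM form of arbitrary rank.

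\vspace{.5em}

Our main result is Theorem~\ref{thm:main}. It says that $\rank A(L_n)$ is bounded in each of the following cases.
\begin{enumerate}
\item $\slope(L)=p^vu$ with $u\in\bZ_p^\times$, and $-u$ is not a square modulo $p$.
\item $\slope(L)\in\bZ_p^\times\smallsetminus\{-1\}$, and the $L$-functions of $f$ and of its twist by $\cK$ both vanish to order at most one at $s=1$.
\end{enumerate}
The slopes in (1) form an open subset of $\mathbb{P}^1(\bQ_p)$ of measure $1/2$ which does not depend on $f$ or $\cK$, and nothing is assumed there beyond \eqref{eq:no}. Case (2) allows analytic rank two over $\cK$.

This falls short of Conjecture~\ref{conj}. In higher rank we do not treat the other half of the slopes. The method also says nothing when $f$ is ordinary or $a_p=0$, so for elliptic curves it applies only to $p=3$ and $a_3=\pm3$.

\vspace{.5em}

The main conjectures for non-ordinary forms studied by Castella--Liu--Wan \cite{CLW,CLW2} express Selmer groups in terms of $p$-adic $L$-functions. To deduce Conjecture~\ref{conj} from such a statement one needs a $p$-adic $L$-function not to vanish along a given line, and this is not known. We use no $p$-adic $L$-function. The new point is that rank growth is in conflict with global reciprocity. We show that if the rank is unbounded, then the Coleman coordinates at $\fp$ and at $\fpb$ of all global Iwasawa cohomology classes differ by a single scalar function $\eta$. In these coordinates each local Tate pairing has a simple pole at the trivial character. Reciprocity makes the two residues cancel, and the resulting equation is $\eta(0)^2=-1/u$.

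In \S\ref{sec:local} we state the local result, Theorem~\ref{thm:local}, and in \S\ref{sec:proof} we prove it. The local points and Coleman maps used there go back to Perrin-Riou \cite{PR90}, Kobayashi \cite{Kob} and Sprung \cite{Sprung}, with versions for other towers in \cite{IP,Kim,KO,LZ}. We give the constructions in full because their exact dependence on $\psi$ matters. In \S\ref{sec:global} we determine the image of global cohomology. The valuation estimate in \S\ref{sec:val} is of the kind used in \cite{PR03,Sprung2} to study Tate--Shafarevich groups, and the use of Hermitian forms and isotropic subspaces is in the spirit of \cite{MR,PoRa}. In \S\ref{sec:main} we pass to Mordell--Weil groups by a transcendence theorem of Burungale--Skinner--Wan \cite{BSW}.

\vspace{1em}
\noindent{\bf Notation.}
We normalize the valuation on $\overline{\bQ}_p$ by $v_p(p)=1$. For $s\in\bQ_p^\times$ we put $s^*=sp^{-v_p(s)}$. Let $\Lambda=\bZ_p[[X]]$, let $\cQ$ be its fraction field, and let $\cO=\Lambda_{(X)}$, a discrete valuation ring with residue field $\bQ_p$. The involution $\iota$ of these rings sends $1+X$ to $(1+X)^{-1}$, so $X^\iota\equiv-X \bmod X^2$. Put
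\[
\omega_n(X)=(1+X)^{p^n}-1\quad(n\geq0),\qquad \Phi_n(X)=\omega_n(X)/\omega_{n-1}(X)\quad(n\geq1).
\]
The letter $\chi$ denotes a finite order character of $\bZ_p$ with values in $\overline{\bQ}_p^\times$. We write $h(\chi)$ for the value of $h\in\cQ$ at $X=\chi(1)-1$, and $h(0)$ for its value at $X=0$. ``Almost all'' means all but finitely many. For row vectors $q,q'$ of length two, $(q;q')$ is the matrix with rows $q$ and $q'$.

\section{Coleman maps along ramified $\bZ_p$-extensions of $\bQ_p$}\label{sec:local}

We set up the local Iwasawa cohomology and state the properties of its Coleman coordinates (Theorem~\ref{thm:local}).

\subsection{The formal group}\label{sec:formal}

Since $\det T\cong\bZ_p(1)$, we can fix a perfect alternating $G_\bQ$-equivariant pairing $T\times T\to\bZ_p(1)$. The $p$-divisible group $A[\lambda^\infty]$ over $\bZ_p$ has height two and dimension one. By the Eichler--Shimura relation, the Frobenius of its special fibre is a root of $x^2-a_px+p$, which is an Eisenstein polynomial by \eqref{eq:no}. Hence $A[\lambda^\infty]$ comes from a one-dimensional formal group $\cF/\bZ_p$ of height two.

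A nonzero $p$-torsion point of $\cF$ generates an extension of $\bQ_p$ of ramification index $p^2-1$. Therefore $\cF$ has no torsion over abelian extensions of $\bQ_p$, and its logarithm is injective on points over such fields. In particular $H^0(\bQ_p,T/p)=0$, and by duality $H^2(\bQ_p,T/p)=0$.

\subsection{Iwasawa cohomology and its pairing}\label{sec:Iw}

Let $R$ be a complete Noetherian local $\bZ_p$-algebra with residue field $\bF_p$, on which $G_{\bQ_p}$ acts through a continuous character with values in $1+\fm_R$. The complex $R\Gamma(\bQ_p,T\otimes R)$ is perfect and commutes with base change. Its reduction modulo $\fm_R$ has cohomology only in degree one, of dimension two. Thus $H^1(\bQ_p,T\otimes R)$ is free of rank two over $R$, and its formation commutes with base change.

Let $\psi=s\psi_\cyc+t\psi_\ur$ with $s,t\in\bZ_p$ and $s\neq0$. Let $\Lambda_\psi$ be $\Lambda$ with $g$ acting by $(1+X)^{-\psi(g)}$, and put
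\[
H_\psi=H^1(\bQ_p,T\otimes\Lambda_\psi).
\]
Its fibre at $\chi$ is $H^1(\bQ_p,V_\chi)$, where $V_\chi$ is the twist of $V\otimes\bQ_p(\chi)$ by $(\chi\circ\psi)^{-1}$. This plane contains the line $H^1_f(\bQ_p,V_\chi)$ spanned by Kummer classes of points of $\cF$.

Cup product, the pairing on $T$ and the map $(a,b)\mapsto ab^\iota$ on $\Lambda_\psi$ define
\[
\langle\,,\,\rangle_\psi:H_\psi\times H_\psi\longrightarrow H^2(\bQ_p,\Lambda(1))=\Lambda .
\]
It is linear in the first variable and $\iota$-semilinear in the second. As the pairing on $T$ is alternating and the classes have degree one, we have $\langle y,x\rangle_\psi=\langle x,y\rangle_\psi^\iota$. At $X=0$ it is the Tate pairing on $H^1(\bQ_p,T)$. We extend it to $H_\psi\otimes_\Lambda\cQ$.

\subsection{Statement of the local theorem}

Define row vectors $q_n=q_n(X)\in\bZ_p[X]^2$ by
\begin{equation}\label{eq:q}
q_0=(1,0),\qquad q_1=(0,1),\qquad q_{n+1}=a_pq_n-\Phi_nq_{n-1}\quad(n\geq1).
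\end{equation}
By induction,
\begin{equation}\label{eq:det}
\det(q_n;q_{n+1})=\Phi_1\cdots\Phi_n=\omega_n/X .
\end{equation}

\begin{thm}\label{thm:local}
There exist $\kappa\in\bZ_p^\times$ and, for each $\psi=s\psi_\cyc+t\psi_\ur$ with $s\neq0$, a $\cQ$-linear isomorphism onto the space of column vectors
\[
\cC_\psi:H_\psi\otimes_\Lambda\cQ\longrightarrow\cQ^2,
\]
with the following properties.
\begin{enumerate}
\item If $n$ is large and $\chi$ has order $p^n$, then $\cC_\psi$ specializes to an isomorphism $H^1(\bQ_p,V_\chi)\to\bQ_p(\chi)^2$ which carries $H^1_f(\bQ_p,V_\chi)$ to the kernel of $q_n(\chi)$.

\item For $x,y\in\cO^2$,
\[
\big\langle\cC_\psi^{-1}x,\,\cC_\psi^{-1}y\big\rangle_\psi\in\frac{\kappa}{s^*}\cdot\frac{\det\big(x(0),y(0)\big)}{X}+\cO .
\]

\item Let $\psi'=s'\psi_\cyc+t'\psi_\ur$ with $v_p(s')=v_p(s)$. Then $\cC_{\psi'}^{-1}\cC_\psi$ maps $H_\psi\otimes\cO$ onto $H_{\psi'}\otimes\cO$. Its reduction modulo $X$ is an automorphism of $H^1(\bQ_p,V)$ which acts by $s/s'$ on $H^1_f(\bQ_p,V)$ and trivially on the quotient.
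\end{enumerate}
\end{thm}

Note that the lines in (1) do not depend on $\psi$, while the residue in (2) does.

\section{The proof of Theorem~\ref{thm:local}}\label{sec:proof}

We construct a Coleman map over the $\bZ_p^2$-extension of $\bQ_p$, compute its determinant, and then specialize it along $\psi$.

\subsection{The local points}\label{sec:points}

Let $k_m$ be the unramified extension of $\bQ_p$ of degree $p^m$, with integers $W_m$ and Frobenius $\sigma$. Fix primitive $p^n$-th roots of unity $\zeta_n$ with $\zeta_{n+1}^p=\zeta_n$. Define $c_j\in\bQ_p$ by
\[
c_{-1}=0,\qquad c_0=1,\qquad pc_{j+1}=a_pc_j-c_{j-1}\quad(j\geq0).
\]
Then $v_p(c_j)\geq-j/2$. For $\beta\in W_m$ put
\[
\ell_\beta(x)=\sum_{j\geq0}c_j\,\sigma^j(\beta)\big((1+x)^{p^j}-1\big)\in k_m[[x]].
\]
Let $\varphi$ be the $\sigma$-semilinear substitution $x\mapsto(1+x)^p-1$. Then $\ell'_\beta\in W_m[[x]]$ and $(p-a_p\varphi+\varphi^2)\ell_\beta=p\beta x$. On series with integral derivative, $\varphi$ agrees modulo $pW_m[[x]]$ with the $\sigma$-semilinear substitution $x\mapsto x^p$. So $\ell_\beta$ has Honda type $p-a_p\varphi+\varphi^2$. Moreover $\ell_1'(0)$ is a unit.

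We use two facts from Honda's theory (see \cite{Honda}, \cite[\S2.2]{Haz} and \cite[\S8]{Kob}). First, $\ell_1^{-1}(\ell_1(x)+\ell_1(y))$ is a formal group law over $\bZ_p$ isomorphic to $\cF$, because a one-dimensional formal group of finite height over $\bZ_p$ is determined by the characteristic polynomial of its Frobenius. We identify the two and write $\log=\ell_1$. Second, $\ell_1^{-1}\circ\ell_\beta\in xW_m[[x]]$, because the two series have the same type.

Define operators on $k_m$ by
\[
C=p(p-a_p\sigma+\sigma^2)^{-1},\qquad C_n=\sigma^{-n}\Big(C-\sum_{0\leq j<n}c_j\sigma^j\Big)\quad(n\geq-1).
\]
We have $CW_m=pW_m=\log\cF(k_m)$. Hence for $n\geq0$ there is a unique point $y_n(\beta)\in\cF(k_m(\zeta_n))$ with
\begin{equation}\label{eq:y}
\log y_n(\beta)=\ell_{\sigma^{-n}\beta}(\zeta_n-1)+C\sigma^{-n}\beta=\sum_{0\leq j<n}c_j\,\sigma^{j-n}(\beta)\,\zeta_{n-j}+C_n\beta .
\end{equation}
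It is additive in $\beta$ and compatible with $\sigma$.

\begin{lemma}\label{lem:trace}
Let $\Tr$ be the trace from $k_m(\zeta_{n+1})$ to $k_m(\zeta_n)$. Then
\[
\Tr\,y_{n+1}(\beta)=
\begin{cases}
a_p\,y_n(\beta)-y_{n-1}(\beta),&n\geq1,\\
(a_p-\sigma-\sigma^{-1})\,y_0(\beta),&n=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $D_n=pC_{n+1}-a_pC_n+C_{n-1}$. The definition of $C$ gives $D_0=0$. From $C_n=c_n+\sigma C_{n+1}$ we get $D_n=\sigma D_{n+1}$, so all the $D_n$ vanish.

Let $n\geq1$. In \eqref{eq:y} for $y_{n+1}$, the trace kills the term $j=0$ and multiplies the other terms by $p$. The recursions for $c_j$ and $C_n$ then give the first formula. For $n=0$, the trace of $\log y_1(\beta)$ is
\[
-\sigma^{-1}\beta+(p-1)C_1\beta=pC_1\beta-\sigma^{-1}C\beta=(a_p-\sigma-\sigma^{-1})C\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gen}
The point $y_0(1)$ generates $\cF(\bQ_p)$. For $n\geq2$, the conjugates of $y_n(1)$ generate the $\bZ_p$-module $\cF(\bQ_p(\zeta_n))/\cF(\bQ_p(\zeta_{n-1}))$.
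\end{lemma}

\begin{proof}
The first claim holds because $\log y_0(1)=p/(p-a_p+1)$. For the second we follow \cite[\S8]{Kob}. Let $\fm$ be the maximal ideal of $\bZ_p[\zeta_n]$ and put $k'=\bQ_p(\zeta_{n-1})$. Given $x\in\fm$, write $1+x=h(\zeta_n)$ with $h\in\bZ_p[z]$ and $h(1)=1$. Then $h(z)^p-h(z^p)$ is divisible by $p(z-1)$. Raising to $p$-th powers gives
\[
(1+x)^{p^j}\equiv h(\zeta_{n-1})^{p^{j-1}}\mod p^j\fm\qquad(j\geq1).
\]
Since $p^jc_j\in\bZ_p$, it follows that $\log x\in\fm+k'$. The logarithm is injective and Galois equivariant, so it embeds $\cF(\bQ_p(\zeta_n))/\cF(k')$ into $(\fm+k')/k'$. The latter is generated by the conjugates of $\zeta_n$, and $\log y_n(1)\equiv\zeta_n\bmod k'$.
\end{proof}

Let $k_{m,n}$ be the extension of $k_m$ of degree $p^n$ inside $k_m(\zeta_{n+1})$. Choose $\beta_m\in W_m$, compatible under traces, with $\beta_0=1$. Put
\[
d_{m,n}=\Tr_{k_m(\zeta_{n+1})/k_{m,n}}\,y_{n+1}(\beta_m)\in\cF(k_{m,n}).
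\]
These points are compatible under traces in $m$. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:d}
\Tr_{k_{m,n+1}/k_{m,n}}\,d_{m,n+1}=
\begin{cases}
a_p\,d_{m,n}-d_{m,n-1},&n\geq1,\\
b\,d_{m,0},&n=0,
\end{cases}
\end{equation}
where $b=a_p-(p-1)(a_p-\sigma-\sigma^{-1})^{-1}$. Here $a_p-\sigma-\sigma^{-1}$ is invertible in $\bZ_p[\Gal(k_m/\bQ_p)]$, since it is congruent to $-2$ modulo the maximal ideal. Taking invariants under the group of order $p-1$ in Lemma~\ref{lem:gen}, we see that $d_{0,0},\dots,d_{0,n}$ generate $\cF(k_{0,n})$ as a Galois module.

\subsection{Sequences satisfying the trace relations}

The next lemma is a form of the constructions in \cite{PR90,Sprung}.

\begin{lemma}\label{lem:seq}
Let $R$ be a complete Noetherian local domain over $\bZ_p$ with residue field $\bF_p$. Let $Y\in\fm_R$ satisfy $\omega_n(Y)\neq0$ for all $n$. Suppose that $P_n\in R/\omega_n(Y)$, $n\geq0$, satisfy
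\begin{equation}\label{eq:P}
P_{n+1}\equiv a_pP_n-\Phi_n(Y)P_{n-1}\mod\omega_n(Y)\qquad(n\geq1).
\end{equation}
Then there is a unique column vector $x\in R^2$ with $q_n(Y)\,x\equiv P_n\bmod\omega_n(Y)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
All polynomials are evaluated at $Y$. As $a_p$ and $\Phi_n$ lie in $\fm_R$, the entries of $q_n$ lie in $\fm_R^{\lfloor n/2\rfloor}$.

The congruences with indices $0$ and $1$ can clearly be solved. Suppose that $x$ solves those with index at most $n$, where $n\geq1$. By \eqref{eq:q} and \eqref{eq:P}, we have $P_{n+1}-q_{n+1}x\equiv h\omega_n\bmod\omega_{n+1}$ for some $h\in R$. Let $y$ be the column vector with $qy=Y\det(q_n;q)$ for every row vector $q$. Then $q_ny=0$, and $q_{n+1}y=\omega_n$ by \eqref{eq:det}. For $j<n$ the vector $q_n$ is an $R$-linear combination of $q_j$ and $q_{j+1}$, so $q_jy\in\omega_jR$. Thus $x+hy$ solves the congruences with index at most $n+1$. The corrections tend to zero, and this proves existence.

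If all the $P_n$ vanish, then $(q_n;q_{n+1})\,x\in\omega_nR^2$. Multiplying by the adjugate matrix and using \eqref{eq:det}, we find that the entries of $x$ lie in $\fm_R^{\lfloor n/2\rfloor}$. This holds for all $n$, so $x=0$.
\end{proof}

\subsection{The two-variable Coleman map and its determinant}\label{sec:col}

Let $R=\varprojlim\bZ_p[\Gal(k_{m,n}/\bQ_p)]$. We identify it with $\bZ_p[[Y,Z]]$ by sending a group element $g$ to $[g]=(1+Y)^{\psi_\cyc(g)}(1+Z)^{\psi_\ur(g)}$, and we let $g$ act on $R$ by $[g]^{-1}$. By Shapiro's lemma,
\[
H_R:=H^1(\bQ_p,T\otimes R)=\varprojlim_{m,n}H^1(k_{m,n},T).
\]
Write $(\,,\,)_{m,n}$ for the Tate pairing on $H^1(k_{m,n},T)$, and identify points with their Kummer classes. For $z=(z_{m,n})\in H_R$ put
\[
P_n(z)=\varprojlim_m\sum_{g\in\Gal(k_{m,n}/\bQ_p)}(g\,d_{m,n},z_{m,n})_{m,n}\,[g]\ \in R/\omega_n(Y).
\]
The maps $P_n$ are $R$-linear. By \eqref{eq:d} they satisfy \eqref{eq:P}. Since $b$ is unchanged by $\sigma\mapsto\sigma^{-1}$, they also satisfy $P_1\equiv bP_0\bmod Y$. Lemma~\ref{lem:seq} gives an $R$-linear map
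\[
\Col:H_R\longrightarrow R^2,\qquad q_n(Y)\,\Col(z)\equiv P_n(z)\mod\omega_n(Y),
\]
and we have
\begin{equation}\label{eq:modY}
\Col(z)\equiv P_0(z)\begin{pmatrix}1\\ b\end{pmatrix}\mod Y.
\end{equation}

For each finite abelian extension $k/\bQ_p$, the group $H^1(k,T)$ is free over $\bZ_p$ and its Tate pairing is perfect, because $H^0(k,T/p)=H^2(k,T/p)=0$. The Kummer image of $\cF(k)$ is an isotropic direct summand. In particular we can choose a basis $e_1,e_2$ of $H_R$ whose images $\bar e_1,\bar e_2$ in $H^1(\bQ_p,T)$ satisfy
\begin{equation}\label{eq:basis}
\bar e_1=d_{0,0},\qquad(\bar e_1,\bar e_1)_{0,0}=0,\qquad(\bar e_1,\bar e_2)_{0,0}=1.
\end{equation}

\begin{prop}\label{prop:det}
We have $\det\big(\Col(e_1),\Col(e_2)\big)=Yr$ with $r\in R^\times$.
\end{prop}

\begin{proof}
The determinant is divisible by $Y$ by \eqref{eq:modY}. To see that $r$ is a unit we may set $Z=0$. Let $b_0\in\bZ_p$ be the value of $b$ there. The image of $\Col$ then lies in
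\[
M=\big\{(x_1,x_2)\in\bZ_p[[Y]]^2: x_2(0)=b_0x_1(0)\big\}.
\]
This module has the basis $(1,b_0),(0,Y)$, so it suffices to show that the image is all of $M$.

If $\Col(z)=(x_1,x_2)$, then
\[
P_0(z)\equiv x_1\bmod(p,Y),\qquad P_1(z)\equiv x_2\bmod(p,Y^p),\qquad P_2(z)\equiv-Y^{p-1}x_1\bmod(p,Y^{p^2}).
\]
So these three classes vanish if and only if $\Col(z)$ maps to zero in
\[
B=\bF_p[Y]/(Y^{p^2-p+1})\oplus\bF_p[Y]/(Y^p).
\]
The points $d_{0,0},d_{0,1},d_{0,2}$ generate $\cF(k_{0,2})$ as a Galois module. So the three classes vanish if and only if $z_{0,2}$ is orthogonal to $\cF(k_{0,2})$ modulo $p$. Now $z\mapsto z_{0,2}$ is onto $H^1(k_{0,2},T)$ by \S\ref{sec:Iw}, and $\cF(k_{0,2})$ is a direct summand of rank $p^2$. Hence the image of $\Col$ in $B$ has dimension $p^2=\dim B-1$. The image of $M$ in $B$ is a proper subspace, so the two images agree.

Finally, $Y^2\bZ_p[[Y]]^2\subset YM$ and $\bZ_p[[Y]]^2/M\cong\bZ_p$ is torsion free. So the kernel of $M\to B$ lies in $(p,Y)M$, and Nakayama's lemma finishes the proof.
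\end{proof}

\subsection{Specialization along $\psi$}

Let $\psi=s\psi_\cyc+t\psi_\ur$ with $s\neq0$. Put $v=v_p(s)$ and $Y_s=(1+X)^s-1$. The homomorphism $R\to\Lambda$ with $Y\mapsto Y_s$ and $Z\mapsto(1+X)^t-1$ identifies $H_\psi$ with $H_R\otimes_R\Lambda$. We obtain a basis of $H_\psi$, still written $e_1,e_2$, and a map $\Col_\psi:H_\psi\to\Lambda^2$. The following change of coordinates replaces the vectors $q_n(Y_s)$ by vectors independent of $s$.

\begin{lemma}\label{lem:G}
There is $G_s\in M_2(\Lambda)$ such that
\[
q_n(Y_s)\,G_s\equiv q_{n+v}(X)\mod\omega_{n+v}(X)\qquad(n\geq0).
\]
The matrix $G_s(0)$ depends only on $v$, and $\det G_s(0)=p^v$.
\end{lemma}

\begin{proof}
The elements $\omega_n(Y_s)$ and $\omega_{n+v}(X)$ generate the same ideal of $\Lambda$. The quotient is the group ring of a cyclic group of order $p^{n+v}$. For $n\geq1$, both $\Phi_n(Y_s)$ and $\Phi_{n+v}(X)$ map to the sum of the elements of its subgroup of order $p$. So each coordinate of the sequence $(q_{n+v}(X))_{n\geq0}$ satisfies \eqref{eq:P} for the pair $(\Lambda,Y_s)$. Lemma~\ref{lem:seq} provides the two columns of $G_s$. The congruences for $n=0,1$ give $G_s(0)=(q_v(0);q_{v+1}(0))$, whose determinant is $p^v$ by \eqref{eq:det}.
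\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\cC_\psi=G_s^{-1}\Col_\psi$ and $\kappa=r(0,0)^{-1}$, with $r$ as in Proposition~\ref{prop:det}.

(1) Let $\chi$ have order $p^n$, where $n>v$ is so large that $\det G_s(\chi)\neq0$. Then $Y_s(\chi)\neq0$, so $\cC_\psi$ specializes to an isomorphism by Proposition~\ref{prop:det}. By Lemma~\ref{lem:G}, the functional $q_n\,\cC_\psi$ agrees at $\chi$ with $q_{n-v}(Y_s)\,\Col_\psi$, which is the specialization of $P_{n-v}$. It kills the line $H^1_f(\bQ_p,V_\chi)$ because Kummer classes are mutually orthogonal. It is nonzero because $q_n(\chi)\neq0$, by \eqref{eq:det} with $n-1$ in place of $n$.

(2) By \eqref{eq:modY} and \eqref{eq:basis}, the vector $\Col_\psi(e_1)$ is divisible by $X$. By Proposition~\ref{prop:det} and Lemma~\ref{lem:G}, the vectors $\cC_\psi(e_1/X)$ and $\cC_\psi(e_2)$ therefore form a basis of $\cO^2$, with
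\begin{equation}\label{eq:detC}
\det\big(\cC_\psi(e_1/X),\,\cC_\psi(e_2)\big)(0)=p^{-v}\,s\,r(0,0)=s^*/\kappa .
\end{equation}
The series $\langle e_1,e_1\rangle_\psi$ is fixed by $\iota$ and vanishes at $0$, so it is divisible by $X^2$. Also $\langle e_1,e_2\rangle_\psi$ and $\langle e_2,e_1\rangle_\psi$ have constant term $1$. Since $1/X^\iota\equiv-1/X\bmod\cO$, the Gram matrix of the pair $e_1/X,\,e_2$ lies in
\[
\frac1X\begin{pmatrix}0&1\\-1&0\end{pmatrix}+M_2(\cO).
\]
Thus the polar part of the pairing is $1/X$ times the alternating form which takes the value $1$ on this pair. Comparison with \eqref{eq:detC} gives (2).

(3) Put $g=\cC_{\psi'}^{-1}\cC_\psi$. By the proof of (2) we can write
\[
g(e_1/X)=g_{11}\,e_1/X+g_{21}\,e_2,\qquad g(e_2)=g_{12}\,e_1/X+g_{22}\,e_2,\qquad g_{ij}\in\cO.
\]
By \eqref{eq:modY} and Lemma~\ref{lem:G}, the vectors $\cC_\psi(e_2)$ and $\cC_{\psi'}(e_2)$ agree at $0$. Hence $g_{12}(0)=0$ and $g_{22}(0)=1$, and then \eqref{eq:detC} gives $g_{11}(0)=s/s'$. Now $g(e_1)=g_{11}e_1+Xg_{21}e_2$ and $g(e_2)=(g_{12}/X)e_1+g_{22}e_2$. Since $\bar e_1$ spans $H^1_f(\bQ_p,V)$, this proves (3).
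\end{proof}

\section{The image of global cohomology}\label{sec:global}

The goal of this section is Theorem~\ref{thm:rigid}, which describes global cohomology when Selmer classes with nonzero localization exist at infinitely many layers.

\subsection{The vectors $q_n(\chi)$ lie on no conic}\label{sec:val}

Here the assumption $a_p\neq0$ is essential.

\begin{prop}\label{prop:val}
Let $Q$ be a nonzero binary quadratic form with coefficients in $\cQ$. If $n$ is large and $\chi$ has order $p^n$, then the specialization of $Q$ at $\chi$ does not vanish at $q_n(\chi)$.
\end{prop}

\begin{proof}
For $1\leq j<n$ we have $v_p(\Phi_j(\chi))=p^{j-n}$. Expand $q_n$ by \eqref{eq:q} as a sum over paths that descend from $n$ and stop on reaching $0$ or $1$. A short step $j\to j-1$ has weight $a_p$, and a long step $j\to j-2$ has weight $-\Phi_{j-1}$. The endpoint determines the coordinate to which the path contributes.

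Consider the endpoint with the parity of $n$. The only path without short steps has weight $\pm\Phi_{n-1}\Phi_{n-3}\cdots$, of valuation $p^{-1}+p^{-3}+\cdots<1$. Every other weight is divisible by $a_p$. So the valuation of this coordinate tends to $p/(p^2-1)$ as $n\to\infty$.

A path to the other endpoint has an odd number of short steps. If its first step is its only short step, its weight is $\pm a_p\Phi_{n-2}\Phi_{n-4}\cdots$, of valuation less than $v_p(a_p)+1/(p^2-1)$. Every other weight is divisible by $a_p\Phi_{n-1}$ or by $a_p^3$, so it has valuation at least $v_p(a_p)+1/p$. So the valuation of this coordinate tends to $v_p(a_p)+1/(p^2-1)$.

Thus both coordinates are nonzero, and the difference of their valuations tends to
\[
\delta=v_p(a_p)-\frac{1}{p+1}.
\]
As $p\geq3$, the numbers $0,\delta,2\delta$ are distinct modulo $\bZ$. On the other hand, for $h\in\cQ^\times$ the Weierstrass preparation theorem shows that $v_p(h(\chi))$ tends to an integer. So for large $n$, those of the three monomials of $Q$ whose coefficients are nonzero take values of pairwise distinct finite valuations at $q_n(\chi)$. Their sum is not zero.
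\end{proof}

\subsection{Global duality}\label{sec:dual}

Let $L/\cK$ and $\psi$ be as in the introduction, with $s_\fp s_\fpb\neq0$. For $w\mid p$ we write $H_w$, $\cC_w$ and $\langle\,,\,\rangle_w$ for the objects attached to $\psi_w$. Let $G_S$ be the Galois group of the maximal extension of $\cK$ unramified outside $Np$. Define the $G_S$-modules $\Lambda_\psi$ and $V_\chi$ as in \S\ref{sec:Iw}, and put
\[
\bH^i=H^i(G_S,T\otimes\Lambda_\psi).
\]
These are finitely generated $\Lambda$-modules.

At a finite place $w\nmid p$, the torsion of $A$ over any finite extension of $\cK_w$ is finite, so $H^0(\cK_w,V_\chi)=0$ for all $\chi$. By local duality and the Euler characteristic formula, all the groups $H^i(\cK_w,V_\chi)$ vanish. The Selmer group and the strict Selmer group of $V_\chi$ are therefore
\begin{align*}
\Sel(V_\chi)&=\ker\Big\{H^1(G_S,V_\chi)\longrightarrow\bigoplus_{w\mid p}H^1(\cK_w,V_\chi)/H^1_f(\cK_w,V_\chi)\Big\},\\
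\Sel_\str(V_\chi)&=\ker\Big\{H^1(G_S,V_\chi)\longrightarrow\bigoplus_{w\mid p}H^1(\cK_w,V_\chi)\Big\}.
\end{align*}
Let $\cN_\chi$ be the image of the second map. Then
\begin{equation}\label{eq:inter}
\Sel(V_\chi)/\Sel_\str(V_\chi)\cong\cN_\chi\cap\big(H^1_f(\cK_\fp,V_\chi)\oplus H^1_f(\cK_\fpb,V_\chi)\big).
\end{equation}
By Poitou--Tate duality, $\cN_\chi$ and $\cN_{\chi^{-1}}$ are exact annihilators of each other, so their dimensions add up to $4$. As $\chi$ and $\chi^{-1}$ are conjugate over $\bQ_p$, we get $\dim\cN_\chi=2$. Since all the local groups $H^2$ vanish, the same duality gives
\begin{equation}\label{eq:H2}
\bH^2\otimes_{\Lambda,\chi}\bQ_p(\chi)=H^2(G_S,V_\chi)\cong\Sel_\str(V_{\chi^{-1}})^\vee .
\end{equation}

\begin{lemma}\label{lem:N}
Let $\cN\subset(H_\fp\oplus H_\fpb)\otimes\cQ$ be the span of the image of $\bH^1$. Then $\cN$ has dimension two and is totally isotropic for $\langle\,,\,\rangle_\fp+\langle\,,\,\rangle_\fpb$. Any basis of $\cN$ specializes to a basis of $\cN_\chi$ for almost all $\chi$.
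\end{lemma}

\begin{proof}
Let $\chi$ have order $p^n$, $n\geq1$. The cokernel of $\bH^1\otimes_{\Lambda,\chi}\bQ_p(\chi)\to H^1(G_S,V_\chi)$ is $\bH^2[\Phi_n]\otimes\bQ_p$, which vanishes for large $n$. A matrix over $\cQ$ has its generic rank at almost all $\chi$. Together with $\dim\cN_\chi=2$, this proves the first and last claims. For $z,z'\in\bH^1$, the series $\langle z,z'\rangle_\fp+\langle z,z'\rangle_\fpb$ vanishes at every $\chi$, because $\cN_\chi$ annihilates $\cN_{\chi^{-1}}$. Hence it is zero.
\end{proof}

\subsection{The quadratic residue obstruction}

\begin{thm}\label{thm:rigid}
Suppose that $\slope(L)\neq0,\infty$ and that $\Sel(V_\chi)\neq\Sel_\str(V_\chi)$ for infinitely many $\chi$. Then the following hold.
\begin{enumerate}
\item There is $\eta\in\cQ^\times$ such that $\cC_\fpb(\loc_\fpb z)=\eta\cdot\cC_\fp(\loc_\fp z)$ for all $z\in\bH^1$.
\item We have $\eta\in\cO^\times$ and $\eta(0)^2=-1/\slope(L)^*$.
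\item If moreover $\slope(L)\in\bZ_p^\times$ and $\Sel_\str(V)=0$, then $\slope(L)=-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In the coordinates $\cC_\fp\oplus\cC_\fpb$, write $\cN=\{(B_\fp y,B_\fpb y):y\in\cQ^2\}$ with $B_\fp,B_\fpb\in M_2(\cQ)$. Let $\chi$ have large order $p^n$. By Lemma~\ref{lem:N} and Theorem~\ref{thm:local}(1), the space \eqref{eq:inter} is nonzero exactly when $\det(q_nB_\fp;q_nB_\fpb)$ vanishes at $\chi$. This happens for infinitely many $n$. By Proposition~\ref{prop:val}, the quadratic form $q\mapsto\det(qB_\fp;qB_\fpb)$ is zero. In other words, $qB_\fp$ and $qB_\fpb$ are linearly dependent for every row vector $q\in\cQ^2$.

Neither matrix is zero. Otherwise $\cN$ would equal $H_w\otimes\cQ$ for one of the places $w\mid p$, and this space is not totally isotropic by Theorem~\ref{thm:local}(2). Suppose that both matrices have rank one. Their row spaces are then distinct, since $\dim\cN=2$. For $q$ outside the two left kernels, $qB_\fp$ and $qB_\fpb$ are independent, which is a contradiction. So one of the matrices is invertible. If it is $B_\fp$, then every nonzero row vector is an eigenvector of $B_\fpb B_\fp^{-1}$, so this matrix is a nonzero scalar $\eta$. The other case is symmetric.

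(2) By (1), $\cN=\{(\cC_\fp^{-1}x,\,\eta\,\cC_\fpb^{-1}x):x\in\cQ^2\}$. Let $x,y$ be the standard basis of $\cQ^2$. The isotropy of $\cN$ gives
\[
\big\langle\cC_\fp^{-1}x,\cC_\fp^{-1}y\big\rangle_\fp+\eta\eta^\iota\,\big\langle\cC_\fpb^{-1}x,\cC_\fpb^{-1}y\big\rangle_\fpb=0 .
\]
By Theorem~\ref{thm:local}(2), the two pairings have simple poles at $X=0$, with residues $\kappa/s_\fp^*$ and $\kappa/s_\fpb^*$. The constant $\kappa$ is the same at the two places, because $A$ and the pairing on $T$ are defined over $\bQ$. So $\eta\eta^\iota$ is a unit of $\cO$ with value $-s_\fpb^*/s_\fp^*$ at $0$. As $\eta$ and $\eta^\iota$ have the same order at $0$, both are units, and they take the same value there.

(3) By \eqref{eq:H2} and Nakayama's lemma, $\bH^2\otimes\cO=0$. Hence $\bH^1\otimes\cO\to H^1(G_S,V)$ is surjective. Put $g=\cC_\fpb^{-1}\cC_\fp$, and let $\bar g$ be its reduction, as in Theorem~\ref{thm:local}(3). By (1), the image $\cN_{\mathbf 1}$ of $H^1(G_S,V)$ in $H^1(\bQ_p,V)^{\oplus2}$ lies in the graph of $\eta(0)\bar g$. Both spaces have dimension two, so they are equal.

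Complex conjugation acts on $H^1(G_S,V)$ and interchanges the localizations at $\fp$ and $\fpb$. So the graph is stable under exchanging the two factors, which means that $(\eta(0)\bar g)^2=1$. Since $\bar g$ acts trivially on $H^1(\bQ_p,V)/H^1_f(\bQ_p,V)$, we get $\eta(0)^2=1$. Now (2) gives $\slope(L)=-1$.
\end{proof}

\section{Proof of the bounds on Mordell--Weil ranks}\label{sec:main}

\subsection{Rational points have nonzero localization}

We use the following consequence of the $p$-adic analytic subgroup theorem.

\begin{thm}[{\cite[Theorem~2.8]{BSW}}]\label{thm:BSW}
Let $A_0/\bQ$ be an abelian variety without complex multiplication over $\overline{\bQ}$, on which the integers of a totally real field $F$ of degree $\dim A_0$ act over $\bQ$. Let $M'/M$ be an abelian extension of number fields. Let $E\supset F$ be a totally real or CM field, and let $\theta:\Gal(M'/M)\to E^\times$ be a character. Suppose that $y\in A_0(M')$ and that $\sum_g g(y)\otimes\theta(g)$ is nonzero in $(A_0(M')\otimes\bQ)\otimes_FE$. Fix an embedding $\overline{\bQ}\subset\overline{\bQ}_p$. Then for every embedding $\tau:E\to\overline{\bQ}$,
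\[
\sum_{g\in\Gal(M'/M)}\tau(\theta(g))\,\log_{\omega}(g(y))\neq0,
\]
where $\omega$ is a nonzero invariant differential on which $F$ acts through $\tau$.
\end{thm}

Our $A$ has no complex multiplication. Otherwise $f$ would be a CM form, and such a form is ordinary at the good primes split in its CM field and has $a_p=0$ at the inert ones. Both possibilities are excluded by \eqref{eq:no}.

\begin{lemma}\label{lem:MW}
If $n\geq1$ and $\rank A(L_n)>\rank A(L_{n-1})$, then $\Sel(V_\chi)\neq\Sel_\str(V_\chi)$ for some $\chi$ of order $p^n$.
\end{lemma}

\begin{proof}
Put $E=F(\mu_{p^n})$. By assumption, some faithful character of $\Gal(L_n/\cK)$ occurs in $(A(L_n)\otimes\bQ)\otimes_FE$. So there are a faithful character $\theta$ and a point $y\in A(L_n)$ with $x=\sum_g g(y)\otimes\theta(g)\neq0$. Choose $\tau$ so that it induces the prime $\lambda$ on $F$. The $\lambda$-adic Kummer map and $\tau$ send $x$ to an element of $\Sel(V_\chi)$, where $\chi\circ\psi=\tau\circ\theta^{-1}$. The logarithm of its localization at the prime of $\cK$ determined by $\overline{\bQ}\subset\overline{\bQ}_p$ is a nonzero multiple of the sum in Theorem~\ref{thm:BSW}. So this element is not in $\Sel_\str(V_\chi)$.
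\end{proof}

\subsection{The main theorem}

We can now prove the cases of Conjecture~\ref{conj} described in the introduction. Let $\epsilon_\cK$ be the quadratic character of $\cK$.

\begin{thm}\label{thm:main}
Let $p\geq3$ be a prime which splits in the imaginary quadratic field $\cK$. Let $f\in S_2(\Gamma_0(N))$ be a newform with $p\nmid N$ which satisfies \eqref{eq:no}, and let $A$ be its abelian variety. Let $L/\cK$ be a $\bZ_p$-extension of slope $p^vu$, where $v\in\bZ$ and $u\in\bZ_p^\times$.
\begin{enumerate}
\item If $-u$ is not a square modulo $p$, then $\rank A(L_n)$ is bounded. If in addition $\bH^2$ is $\Lambda$-torsion, then the $\bZ_p$-corank of $\Sel_{\lambda^\infty}(A/L_n)$ is bounded.

\item Suppose that $v=0$, $u\neq-1$ and $\Sel_\str(V)=0$. Then $\rank A(L_n)$ and the $\bZ_p$-corank of $\Sel_{\lambda^\infty}(A/L_n)$ are both bounded. The condition $\Sel_\str(V)=0$ holds if
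\[
\mathrm{ord}_{s=1}L(f,s)\leq1\qquad\text{and}\qquad\mathrm{ord}_{s=1}L(f\otimes\epsilon_\cK,s)\leq1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $\Sel(V_\chi)=\Sel_\str(V_\chi)$ for almost all $\chi$. In case (1) this follows from Theorem~\ref{thm:rigid}(2), because $-1/u$ is not a square in $\bQ_p$. In case (2) it follows from Theorem~\ref{thm:rigid}(3). By Lemma~\ref{lem:MW}, the rank of $A(L_n)$ is eventually constant.

The corank of $\Sel_{\lambda^\infty}(A/L_n)$ is the sum of the dimensions of the spaces $\Sel(V_\chi)$, where $\chi$ runs over the characters of order dividing $p^n$. If $\bH^2$ is torsion, then $\Sel_\str(V_\chi)=0$ for almost all $\chi$ by \eqref{eq:H2}, so the corank is bounded. In case (2) we have $\bH^2\otimes\cO=0$, so $\bH^2$ is indeed torsion.

It remains to prove the last assertion. The group $\Sel_\str(V)$ is the direct sum of the strict Selmer groups over $\bQ$ of $V$ and of $V\otimes\epsilon_\cK$. By Gross--Zagier and Kolyvagin--Logach\"ev \cite{GZ,KoLo}, the Selmer group over $\bQ$ of each of these representations is either zero or spanned by the Kummer class of a rational point of infinite order. Such a class has nonzero localization at $p$, by Theorem~\ref{thm:BSW} with $M'=M=\bQ$. So both strict Selmer groups vanish.
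\end{proof}

\begin{rmk}
The hypothesis that $\bH^2$ is torsion is the weak Leopoldt conjecture for $V$ over $L$. It is not needed for the bound on the Mordell--Weil rank. It holds whenever the Selmer group over $L$ of the type studied in \cite{CLW}, relaxed at $\fp$ and strict at $\fpb$, is cotorsion, because that group contains the strict Selmer group.
\end{rmk}

\begin{rmk}
For slope $-1$, Theorem~\ref{thm:rigid}(2) reads $\eta(0)^2=1$ and gives no obstruction. This agrees with the growth produced by Heegner points in the anticyclotomic tower.
\end{rmk}

\begin{rmk}
The elliptic curve $y^2+y=x^3-7x+6$ of conductor $5077$ has rank three over $\bQ$. It has seven points over $\bF_3$, so $a_3=-3$. Let $\cK$ be any imaginary quadratic field in which $3$ splits. By Theorem~\ref{thm:main}(1), the rank of this curve is bounded in every $\bZ_3$-extension of $\cK$ whose slope lies in $3^{\bZ}(1+3\bZ_3)$.
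\end{rmk}

\begin{thebibliography}{GHKL24}

\bibitem[BSW26]{BSW} A.~Burungale, C.~Skinner and X.~Wan, \emph{A refined non-vanishing of the $p$-adic logarithm of a rational point on an abelian variety}, arXiv:2603.20886.

\bibitem[CLW22]{CLW} F.~Castella, Z.~Liu and X.~Wan, \emph{Iwasawa--Greenberg main conjecture for nonordinary modular forms and Eisenstein congruences on $\mathrm{GU}(3,1)$}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[CLW26]{CLW2} F.~Castella, Z.~Liu and X.~Wan, \emph{Kato's main conjecture for nonordinary modular forms}, arXiv:2608.29470.

\bibitem[GHKL24]{GHKL} R.~Gajek-Leonard, J.~Hatley, D.~Kundu and A.~Lei, \emph{On a conjecture of Mazur predicting the growth of Mordell--Weil ranks in $\bZ_p$-extensions}, arXiv:2401.07792.

\bibitem[GZ86]{GZ} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986).

\bibitem[Haz78]{Haz} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

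\bibitem[Hon70]{Honda} T.~Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan \textbf{22} (1970).

\bibitem[IP06]{IP} A.~Iovita and R.~Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\bZ_p$-extensions of number fields}, J. Reine Angew. Math. \textbf{598} (2006).

\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[Kim14]{Kim} B.~D.~Kim, \emph{Signed-Selmer groups over the $\bZ_p^2$-extension of an imaginary quadratic field}, Canad. J. Math. \textbf{66} (2014).

\bibitem[KO18]{KO} T.~Kitajima and R.~Otsuki, \emph{On the plus and the minus Selmer groups for elliptic curves at supersingular primes}, Tokyo J. Math. \textbf{41} (2018).

\bibitem[KMS]{KMS} S.~Kleine, A.~Matar and R.~Sujatha, \emph{On the $\mathfrak{M}_H(G)$-property}, preprint.

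\bibitem[Kob03]{Kob} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003).

\bibitem[KL90]{KoLo} V.~Kolyvagin and D.~Logach\"ev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990).

\bibitem[KL25]{KL} D.~Kundu and A.~Lei, \emph{Mazur's growth number conjecture in the rank one case}, arXiv:2504.10761.

\bibitem[LS20]{LS} A.~Lei and F.~Sprung, \emph{Ranks of elliptic curves over $\bZ_p^2$-extensions}, Israel J. Math. \textbf{236} (2020).

\bibitem[Lim26]{Lim} M.~F.~Lim, \emph{On Iwasawa theory of abelian varieties over $\bZ_p^2$-extension with applications to Diophantine stability and integrally Diophantine extensions}, arXiv:2604.05739.

\bibitem[LZ14]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Iwasawa theory and $p$-adic $L$-functions over $\bZ_p^2$-extensions}, Int. J. Number Theory \textbf{10} (2014).

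\bibitem[Maz84]{Mazur} B.~Mazur, \emph{Modular curves and arithmetic}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984.

\bibitem[MR05]{MR} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).

\bibitem[PR90]{PR90} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990).

\bibitem[PR03]{PR03} B.~Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. \textbf{12} (2003).

\bibitem[PoR12]{PoRa} B.~Poonen and E.~Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem[Roh84]{Rohrlich} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984).

\bibitem[Spr12]{Sprung} F.~Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012).

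\bibitem[Spr13]{Sprung2} F.~Sprung, \emph{The \v{S}afarevi\v{c}--Tate group in cyclotomic $\bZ_p$-extensions at supersingular primes}, J. Reine Angew. Math. \textbf{681} (2013).

\end{thebibliography}

\end{document}
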